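\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Far-field instability of all small spiral waves in the plankton ecological system and other oscillatory media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Q.-X. Liu \emph{et al.} [Q.-X. Liu, G.-Q. Sun, B.-L. Li, and Z. Jin, arXiv:0704.0322] observed in simulations that the spiral waves of a minimal phytoplankton-zooplankton model break up far from their core. Here the far-field instability is proved near the Hopf point of that model, with the same kinetic constants, for every diffusion ratio $d_h/d_p\geq 0.4$ and every small-amplitude spiral wave. This follows from an explicit criterion under which a general reaction-diffusion system has no stable small spiral. The main step is a lower bound on the wave number selected by a spiral of the complex Ginzburg-Landau equation. The known rigorous selection results require a small twist $q$. The present bound holds for all $q^2\geq15/8$ and any number of arms, and it does not assume a monotone profile. The instability is established both spectrally and nonlinearly.
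\end{abstract}

\maketitle

\section{Introduction}

Plankton populations are patchy, and part of this patchiness can be generated by predation and diffusion alone. Spatial versions of Scheffer's minimal model~\cite{Scheffer} display spiral waves as well as irregular spatiotemporal patterns~\cite{Medvinsky}. Liu \emph{et al.}~\cite{Liu} found numerically that the first can turn into the second through a breakup of the spiral arms far from the core. They related this to unequal diffusion and to mixed Turing-Hopf modes.

Far-field breakup is also known in chemical systems~\cite{Ouyang,Bar}. The accepted explanation is that the core selects a wave number, and that the wave train with this wave number is Eckhaus unstable~\cite{Hagan,AAKW,AK}. Sandstede and Scheel~\cite{SS} developed the spectral theory that links a spiral to its wave train. To apply it to a given model, one has to know the selected wave number. In one dimension this can be read off the exact Nozaki-Bekki solution~\cite{NB}, as Sherratt~\cite{Sherratt} did for predator-prey systems. In the plane no such solution is known.

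The rigorous results in the plane concern a small value of the twist parameter $q$. Greenberg~\cite{Greenberg} and Kopell and Howard~\cite{KH} constructed spirals of $\lambda$-$\omega$ systems, and Scheel~\cite{Scheel} obtained them in reaction-diffusion systems near a Hopf point. Aguareles, Baldom\'a and Seara~\cite{ABS} proved the exponentially small asymptotics of the wave number as $q\to0$. For equal diffusion, however, computations place the Eckhaus instability of spirals at $q\approx1.25$--$1.28$~\cite{AK,SMR}. To our knowledge, the evidence in this range has been only numerical.

In the present paper we bound the selected wave number from below at finite twist, and we carry the bound over to reaction-diffusion systems. Our results show that near its Hopf point the plankton model has no stable small spiral when $d_h/d_p\geq0.4$. The proofs use no simulation.

\section{Model}

The model of Ref.~\cite{Liu} for the phytoplankton $p$ and the zooplankton $h$ is
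\begin{subequations}\label{model}
\begin{align}
p_t&=rp(1-p)-\frac{ap}{1+bp}h+d_p\nabla^2p,\\
h_t&=\frac{ap}{1+bp}h-mh-f\frac{nh^2}{n^2+h^2}+d_h\nabla^2h.
\end{align}
\end{subequations}
We keep the values $r=a=b=5$, $m=0.6$ and $n=0.4$ used there. The control parameters are the fish predation rate $f$ and the ratio $\nu=d_h/d_p$.

After moving the steady state to the origin, Eq.~\eqref{model} is a special case of
\begin{equation}\label{RD}
U_t=D\nabla^2U+G(U,\mu),\qquad \mathbf x=(x_1,x_2)\in\mathbb R^2 .
\end{equation}
Here $U$ has any finite number of components, $D$ is a positive diagonal matrix, $G$ is smooth, and $G(0,\mu)=0$. Let $J_\mu$ be the Jacobian at $U=0$ and $J=J_0$. Let $G_2$ and $G_3$ be the second and third derivatives in $U$ at $(0,0)$.

Suppose that $J$ has simple eigenvalues $\pm i\omega_0$ with $\omega_0>0$. Choose right and left eigenvectors $e$ and $e^*$ for $i\omega_0$ with $e^*e=1$. The usual coefficients of the amplitude equation~\cite{Kuramoto} are $d=e^*De$ and $\gamma=-\frac12e^*Z$, where
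\begin{gather}
Z=G_3(e,e,\bar e)+2G_2(e,w_0)+G_2(\bar e,w_2),\label{Z}\\
w_0=-J^{-1}G_2(e,\bar e),\qquad w_2=(2i\omega_0-J)^{-1}G_2(e,e).\nonumber
\end{gather}
The two dispersion coefficients and the twist are
\begin{equation}
\alpha=\frac{\operatorname{Im}d}{\operatorname{Re}d},\qquad
\beta=\frac{\operatorname{Im}\gamma}{\operatorname{Re}\gamma},\qquad
q=\frac{\beta-\alpha}{1+\alpha\beta}.
\end{equation}
We make the following hypothesis.

\medskip\noindent(H) \emph{The matrices $J-sD$, $s\geq0$, have no eigenvalues on the imaginary axis except the simple pair $\pm i\omega_0$ at $s=0$. Moreover $\operatorname{Re}d>0$, $\operatorname{Re}\gamma>0$ and $1+\alpha\beta>0$.}\medskip

The last inequality says that the uniform oscillation is Benjamin-Feir stable. Under (H) we have $\gamma/d=\chi(1+iq)$, where
\[
\chi=\frac{\operatorname{Re}\gamma}{\operatorname{Re}d}\,\frac{1+\alpha\beta}{1+\alpha^2}>0 .
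\]

We evaluate these coefficients for Eq.~\eqref{model} in the variables $v=1+5p$ and $h$. Put $\Gamma=0.4-1/v$ and $S=0.16+h^2$. The coexistence states are $h=v(6-v)/5$, $f=\Gamma S/(0.4h)$, with Jacobian
\[
\begin{pmatrix}8-2v-6/v&-5+5/v\\ h/v^2&\Gamma(1-0.32/S)\end{pmatrix}.
\]
The trace changes sign between $v=3.048509$ and $v=3.048510$. This gives the Hopf point $f_H=0.3397\ldots$ of Ref.~\cite{Liu}, and we put $\mu=f_H-f$. The nonzero partial derivatives of orders two and three are
\begin{align*}
G_{vv}&=(-2+10h/v^3,\,-2h/v^3),&G_{vvv}&=(-30,6)\,h/v^4,\\
G_{vh}&=(-5,1)/v^2,&G_{vvh}&=(10,-2)/v^3,\\
G_{hh}&=\Big(0,\frac{0.32\,\Gamma(3h^2-0.16)}{hS^2}\Big),&
G_{hhh}&=\Big(0,-\frac{3.84\,\Gamma(h^2-0.16)}{S^3}\Big).
\end{align*}
Substitution gives the following values, each correct to one unit in the last place (the entries $1$ and $\frac12$ are exact):
\begin{gather*}
J_{22}=-J_{11}=0.06519,\qquad\omega_0=0.80395,\\
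e=(1,\,-0.01940-0.23928i),\qquad e^*=(\tfrac12+0.04055i,\ 2.08959i),\\
w_0=(0.8145,\,-0.4158),\qquad w_2=(-0.0601+1.0340i,\ 0.0960+0.0853i),\\
Z=(-2.2416-1.3134i,\ -0.1793-0.1483i).
\end{gather*}
Thus $0.757<2\operatorname{Re}\gamma<0.758$ and $1.1215<2\operatorname{Im}\gamma<1.123$. Also $\operatorname{Re}d=(d_p+d_h)/2$, and
\begin{equation}\label{values}
1.479<\beta<1.484,\qquad \alpha=\frac{J_{22}}{\omega_0}\,\frac{1-\nu}{1+\nu},\qquad 0<\frac{J_{22}}{\omega_0}<0.082 .
\end{equation}

Let $(\rho,\varphi)$ be polar coordinates. As in Refs.~\cite{SS,ABS}, a \emph{spiral wave} with $\ell\geq1$ arms is a bounded solution $U=U_*(\rho,\omega t+\ell\varphi)$ on the whole plane, $2\pi$-periodic in its second argument, such that
\begin{equation}\label{far}
\max_\xi|U_*(\rho,\xi)-U_\infty(\xi-\vartheta(\rho))|\to0,\qquad\vartheta'(\rho)\to k\neq0\qquad(\rho\to\infty).
\end{equation}
Here $U_\infty(\omega t-kx_1)$ is a nonconstant solution of Eq.~\eqref{RD}, the selected wave train. We call the spiral \emph{$\delta$-small} if $\|U\|_\infty+|\omega-\omega_0|+|\mu|<\delta$.

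\section{Analytical results}

Consider first the Ginzburg-Landau equation
\[
\mathcal A_t=\mathcal A+(1+i\alpha)\nabla^2\mathcal A-(1+i\beta)|\mathcal A|^2\mathcal A,\qquad 1+\alpha\beta>0,
\]
and a spiral $A(\rho)e^{i(\Omega t+\ell\varphi)}$ with asymptotic wave number $k_0$. Scaling the amplitude and the radius gives
\begin{equation}\label{ode}
A''+\frac{A'}{\rho}-\frac{\ell^2A}{\rho^2}+\kappa A+(1+iq)(1-|A|^2)A=0,
\end{equation}
where $\kappa=(1+\alpha^2)k_0^2/[(1+\alpha\beta)(1-k_0^2)]$. Write $A=Re^{i\psi}$ with $R=|A|$. A spiral is a solution that is regular at $\rho=0$ and satisfies
\begin{equation}\label{bc}
R\to1,\qquad R'\to0,\qquad\psi'^2\to\kappa\qquad(\rho\to\infty).
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \emph{Let $q^2\geq15/8$ and $\ell\geq1$. Every regular solution of Eqs.~\eqref{ode} and \eqref{bc} has}
\begin{equation}\label{bound}
\kappa>\kappa_*(q):=\max\Big\{\frac4{25},\ \frac{|q|-4}{12}\Big\}.
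\end{equation}

\medskip\noindent\textbf{Theorem 2.} \emph{Let the system \eqref{RD} satisfy} (H) \emph{and}
\begin{equation}\label{crit}
q^2\geq15/8,\qquad 2(1+\beta^2)\kappa_*(q)\geq1+\alpha^2 .
\end{equation}
\emph{For each $\ell\geq1$ there is $\delta>0$ such that every $\delta$-small spiral wave $U$ with $\ell$ arms has the following properties.}

(a) \emph{Its wave train has spectrum with positive real part.}

(b) \emph{There are $\epsilon_0,c>0$, depending on $U$, such that the following holds for all $0<\epsilon<\epsilon_0$ and $L>0$. Some smooth perturbation of $U(\cdot,0)$, compactly supported in $|\mathbf x|>L$ and smaller than $\epsilon$, produces a solution that reaches the distance $\epsilon_0$ from the set of all translated and rotated copies of $U$ at a time $T\leq c^{-1}\ln(2/\epsilon)$. Up to that time the solution stays within $\epsilon$ of $U$ on $|\mathbf x|\leq L$. All distances are in the supremum norm.}

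\medskip\noindent\textbf{Corollary.} \emph{The conclusions of Theorem 2 hold for the plankton model \eqref{model} at $f_H$, for every $\nu\geq0.4$.}\medskip

To deduce the corollary, note that $J-sD$ has negative trace for $s>0$. Its determinant $\omega_0^2-sJ_{22}(d_p-d_h)+s^2d_pd_h$ is positive, because $J_{22}(1-\nu)<2\omega_0\sqrt\nu$. Equation~\eqref{values} gives $-0.082<\alpha<0.0352$, so (H) holds. Since $q$ increases with $\beta$ and decreases with $\alpha$,
\[
q>\frac{1.479-0.0352}{1+0.0352\times1.479}>1.372>\sqrt{15/8}.
\]
Finally, $\frac8{25}(1+\beta^2)>1.019>1+\alpha^2$.

The rest of this section proves Theorem 1. We show that for $\kappa\leq\kappa_*$ the solutions leaving the core are trapped in a region that does not contain the wave train. This is a barrier certificate in the sense of Ref.~\cite{Prajna}. Its form is suggested by the one-dimensional solution of Ref.~\cite{NB}, along which $\psi'/R$ is constant and $R'$ is an affine function of $R^2$.

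We call a nonzero bounded regular solution of Eq.~\eqref{ode} \emph{radial}. For use in Sec.~\ref{spectra} we also treat \emph{flat} solutions. These are the nonzero bounded solutions on $\mathbb R$ of Eq.~\eqref{ode} without the terms $A'/\rho$ and $\ell^2A/\rho^2$.

Let $\kappa\geq0$. In both cases $u=R^2$, regarded as a function on the plane, satisfies $\nabla^2u\geq2u(u-1-\kappa)$. A limit of its translates attains the supremum, and hence $u\leq1+\kappa$.

Where $R>0$, put $y=-\psi'/(qR)$. Put $z=R/\rho$ in the radial case and $z=0$ in the flat case. Then
\begin{subequations}\label{sys}
\begin{align}
RR''&=\ell^2z^2-zR'+q^2u^2y^2-u(1+\kappa-u),\\
Ry'&=1-u-(3R'+z)y.
\end{align}
\end{subequations}
The flux $\Phi=R^3y=-\operatorname{Im}(\bar AA')/q$ is bounded and obeys
\begin{equation}\label{flux}
(\rho\Phi)'=\rho u(1-u)\quad\text{(radial)},\qquad\Phi'=u(1-u)\quad\text{(flat)}.
\end{equation}

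For continuous, piecewise polynomial functions $B(u)$ and $C(u)$, define
\begin{equation}
V=R'+B(u)y-C(u),\qquad E=3B-2uB_u .
\end{equation}
At a point where $V=0$, Eq.~\eqref{sys} gives
\begin{align*}
RV'={}&\ell^2z^2-Cz+q^2u^2y^2-u(1+\kappa-u)\\
&+B(1-u)-(C-By)(Ey+2uC_u).
\end{align*}
The inequality $\ell^2z^2-Cz\geq-C^2/4$ removes both the radius and the number of arms. We obtain
\begin{equation}\label{P}
RV'\geq P(u,y):=P_2y^2-P_1y+P_0,
\end{equation}
where
\begin{gather*}
P_2=q^2u^2+BE,\qquad P_1=CE-2uBC_u,\\
P_0=B(1-u)-u(1+\kappa-u)-2uCC_u-C^2/4 .
\end{gather*}
We call the pair $(B,C)$ a \emph{barrier} for $(q,\kappa)$ if
\begin{enumerate}
\item[(B1)] $P(u,y)>0$ for $0\leq u\leq1+\kappa$ and all real $y$, with either one-sided derivative at a corner;
\item[(B2)] $B$ and $C$ are positive on $[0,\frac14]$, and $B(0)>C(0)^2$;
\item[(B3)] $C(1)>|B(1)|\sqrt\kappa/|q|$.
\end{enumerate}

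\medskip\noindent\textbf{Lemma 1.} \emph{Given a barrier, the following hold for radial and flat solutions.}

(i) \emph{If $R>0$ and $V\geq0$ at some point, then $R>0$ and $V>0$ at all later points.}

(ii) \emph{A radial solution has $R>0$ and $V>0$ for all $\rho>0$. A flat solution with $R\leq\frac12$ on a left half-line has $R>0$ and $V>0$ everywhere.}

(iii) \emph{The inequalities $0<R\leq\frac12$ and $V>0$ cannot hold together on a right half-line.}\medskip

\emph{Proof.} (i) By (B1), $V$ passes from negative to positive at each of its zeros. At a corner this is true for both adjacent formulas for $V$, and hence for $V$. So $V$ stays positive as long as $R>0$. Suppose that $R$ first vanishes at $\rho_0$. Then $A'(\rho_0)\neq0$ by uniqueness, so $R'<0$ just before $\rho_0$. Also $\Phi(\rho_0)=0$, so Eq.~\eqref{flux} gives $y<0$ there. By (B2), $V<0$ just before $\rho_0$, a contradiction.

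(ii) For a radial solution $R\sim R_0\rho^\ell$ as $\rho\to0$, with $R_0>0$. Equation~\eqref{flux} gives $y\sim\rho^{1-\ell}/[(2\ell+2)R_0]$. If $\ell\geq2$, then $V\to+\infty$. If $\ell=1$, then
\[
V\to R_0+\frac{B(0)}{4R_0}-C(0)\geq\sqrt{B(0)}-C(0)>0 .
\]
Now (i) applies.

For the remaining claims we use $|A''|\leq\text{const}\,(|A|+|A'|)$, valid for $\rho\geq1$ in the radial case and everywhere in the flat case. By interpolation, on each unit interval $I$ in that range,
\begin{equation}\label{local}
\max_I\,(|A|^2+|A'|^2)\leq\text{const}\int_Iu\,d\rho .
\end{equation}
For a flat solution as in (ii), $\Phi'\geq\frac34u$ on the half-line, so $u$ is integrable there. By Eq.~\eqref{local}, $A$, $A'$ and $\Phi$ tend to zero at $-\infty$, and $\Phi\geq c_1u$ with $c_1>0$. Hence $y\geq c_1/R$. So $V>0$ at points arbitrarily far to the left, and (i) applies again.

(iii) Let $\Psi=\rho\Phi$ in the radial case and $\Psi=\Phi$ in the flat case. Equations~\eqref{flux} and \eqref{local} give $\Psi(\rho+1)-\Psi(\rho)\geq c_2|\Psi(\rho)|$ for large $\rho$, with $c_2>0$. Since $\Psi$ grows at most linearly, $\Psi\leq0$ and so $y\leq0$. Then $V>0$ forces $R'>\min_{[0,1/4]}C>0$, which contradicts $R\leq\frac12$. $\square$

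\medskip\noindent\textbf{Lemma 2.} \emph{A barrier exists whenever $q^2\geq15/8$ and $0\leq\kappa\leq\kappa_*(q)$.}\medskip

\emph{Proof.} All decimal coefficients in this proof are exact.

\emph{The case $\kappa\leq4/25$.} Put $\tau=u-0.8$ and take
\begin{equation}\label{barrier1}
(B,C)=\begin{cases}(2-u,\ \ 1.4-1.075u),&u\leq0.6,\\
(1.05-1.75\tau,\ \ 0.488-1.27\tau+0.325\tau^2),&u\geq0.6.\end{cases}
\end{equation}
Both formulas give $(1.4,0.755)$ at $u=0.6$. Condition (B2) holds since $2>1.96$. Condition (B3) holds since $C(1)=0.247$, $B(1)=0.7$ and $\sqrt\kappa/|q|<0.3$.

The function $P$ increases with $q^2$ and decreases with $\kappa$. It is therefore enough to check (B1) for $q^2=15/8$, $\kappa=0.16$ and $0\leq u\leq1.16$. There $B,E>0$, so $P_2>0$, and we need only show that $\mathcal D=4P_2P_0-P_1^2$ is positive.

On $0\leq u\leq0.6$,
\begin{gather*}
P_2=12-8u+2.875u^2,\qquad P_1=8.4-3.55u-1.075u^2,\\
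P_0=1.51-0.3975u-0.60015625u^2 .
\end{gather*}
Thus $\mathcal D=1.92-7.76u+u^2Q_1(u)$, where
\[
Q_1=6.735+7.00125u-8.057421875u^2 .
\]
The polynomial $Q_1$ is concave, is positive at $0$, and exceeds $7.9$ at $0.24$ and at $0.6$. For $u\leq0.24$ we have $\mathcal D\geq1.92-7.76u>0$. For $u\geq0.24$ we have $\mathcal D>1.92-7.76u+7.9u^2$, and this quadratic has no real root.

On $-0.2\leq\tau\leq0.36$,
\begin{align*}
P_2&=7.4475-9.25\tau+4.9375\tau^2,\\
P_1&=5.0372-10.3915\tau+0.16625\tau^2+1.70625\tau^3,\\
P_0&=0.85408-2.49876\tau+0.388475\tau^2+2.344875\tau^3-0.44890625\tau^4 .
\end{align*}
Thus $\mathcal D=0.06965936-1.3508928\tau+\tau^2Q_2(\tau)$, where
\begin{align*}
Q_2={}&11.236729-7.60453\tau-57.02755625\tau^2\\
&+62.353484375\tau^3-11.7771875\tau^4 .
\end{align*}
On $[-0.2,0]$, termwise estimates give $Q_2>8$. On $[0,0.36]$, differentiation shows that $Q_2$ is decreasing and $\tau Q_2$ is concave. Moreover $Q_2(0.2)>7.9$ and $Q_2(0.36)>3.8$. For $|\tau|\leq0.2$ it follows that $\mathcal D\geq0.06965936-1.3508928\tau+7.9\tau^2$, which has no real root. For $\tau\geq0.2$, concavity gives $\tau Q_2>1.36$, so $\mathcal D>0$ again.

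\emph{The case $\kappa\leq(|q|-4)/12$.} Here $|q|\geq4$. Take
\begin{equation}
B=|q|(1-u),\qquad C=\tfrac15\sqrt{|q|}\,\max\{3-2u,0\}.
\end{equation}
Conditions (B2) and (B3) are immediate. With $s=1-u$ we have $P_2=q^2(1+2s^2)$. For $u\geq\frac32$, $P_1=0$ and $P_0\geq|q|[(1-u)^2-u/12]>0$. For $u\leq\frac32$, that is $-\frac12\leq s\leq1$,
\begin{gather*}
P_1=\tfrac15|q|^{3/2}(2+9s-2s^2),\\
P_0\geq\tfrac1{300}|q|(20+61s+192s^2)-(1-s)(s-\tfrac13).
\end{gather*}
Minimizing over $y$ gives
\begin{equation}\label{large}
P\geq\frac{|q|\,Q_3(s)}{300(1+2s^2)}-(1-s)(s-\tfrac13),
\end{equation}
where $Q_3=8-47s+13s^2+230s^3+372s^4$.

For $-\frac12\leq s\leq0$, both brackets in $Q_3=(8-47s-23s^2)+s^2(36+230s+372s^2)$ are positive. For $s\geq0$ the polynomial $Q_3$ is convex, with $Q_3(\frac15)=1.5552$ and $Q_3'(\frac15)=-2.296$, so it is positive on $[0,\frac13]$. This settles $s\leq\frac13$. Since $Q_3'(\frac13)>75$, we have $Q_3>75(s-\frac13)$ for $s\geq\frac13$. Together with $|q|\geq4$ and $(1-s)(1+2s^2)\leq1$ for $s\geq0$, this makes the right side of Eq.~\eqref{large} positive. $\square$\medskip

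Theorem 1 now follows. If $\kappa\leq\kappa_*(q)$, Lemmas 1(ii) and 2 give $V>0$ for all $\rho>0$. But Eq.~\eqref{bc} and (B3) give $V<0$ for large $\rho$.

\section{Spectra and nonlinear instability of the spiral wave}\label{spectra}

In this section we prove Theorem 2. For part (a), take any sequence of $\delta$-small spirals with $\ell$ arms and $\delta\to0$. It suffices to find a subsequence whose wave trains are unstable. We suppress the index and pass to subsequences freely. All error terms are uniform in $\mathbf x$.

\subsection{Properties of the selected wave trains}

We begin by justifying the amplitude equation. Let $U=\sum_jU_j(\mathbf x)e^{ij\omega t}$ be any sequence of nonzero time-periodic solutions of Eq.~\eqref{RD} with $\varepsilon=\|U\|_\infty\to0$, $\omega\to\omega_0$ and $\mu\to0$. By parabolic regularity, the derivatives of any fixed order are $O(\varepsilon)$. The harmonics of $N=G(U,\mu)-J_\mu U$ therefore satisfy $N_j=O(\varepsilon^2/(1+j^2))$, and
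\[
(ij\omega-D\nabla^2-J_\mu)U_j=N_j .
\]
For $j\neq\pm1$ the symbol on the left is invertible by (H), and the inverse operator is a convolution with an integrable kernel. These inverses are uniformly bounded on $L^\infty$. For large $|j|$ this follows from a Neumann series about $ij\omega-D\nabla^2$. Hence $\sum_{j\neq\pm1}\|U_j\|_\infty=O(\varepsilon^2)$. Terms quadratic in $U_{\pm1}$ have no first harmonic, so $N_1=O(\varepsilon^3)$.

The first harmonic obeys $\nabla^2U_1=MU_1-D^{-1}N_1$, with $M=D^{-1}(i\omega-J_\mu)$. The limit of $M$ has right and left null vectors $e$ and $e^*D/d$, whose product is one. Its zero eigenvalue is thus simple, and by (H) its other eigenvalues lie outside $(-\infty,0]$. Let $\sigma\to0$ be the small eigenvalue of $M$. Let $\mathcal A$ be the coordinate of $U_1$ along the corresponding eigenvector, normalized to tend to $e$. The complementary spectral component of $U_1$ is $O(\varepsilon^3)$, again by convolution. In particular, $\|\mathcal A\|_\infty$ is comparable to $\varepsilon$.

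Since $\nabla^2\mathcal A=\sigma\mathcal A+O(\varepsilon^3)=o(\varepsilon)$, interpolation gives $\nabla\mathcal A=o(\varepsilon)$. The convolution formulas for $j=0,2$ then give
\[
U_0=|\mathcal A|^2w_0+o(\varepsilon^2),\qquad U_2=\tfrac12\mathcal A^2w_2+o(\varepsilon^2).
\]
Consequently $N_1=\frac12|\mathcal A|^2\mathcal AZ+o(\varepsilon^3)$, and
\begin{equation}\label{amp}
\nabla^2\mathcal A=\sigma\mathcal A+\chi(1+iq)|\mathcal A|^2\mathcal A+o(\varepsilon^3).
\end{equation}

Apply this first to the wave trains. After a shift of $U_\infty$ and $\vartheta$, their amplitude is $\eta e^{-ikx_1}$, with $\eta>0$ comparable to $\|U_\infty\|_\infty$. Thus
\begin{equation}\label{disp}
-\sigma=k^2+\chi(1+iq)\eta^2+o(\eta^2).
\end{equation}
In particular $k\to0$.

\medskip\noindent\textbf{Lemma 3.} \emph{If $k^2/(\chi\eta^2)\to\kappa\in[0,\infty]$, then $\kappa>\kappa_*(q)$.}\medskip

\emph{Proof.} Suppose that $\kappa\leq\kappa_*(q)$, and apply Eq.~\eqref{amp} to the spirals. They have the same $\sigma$ as their wave trains, and $\sigma=O(\eta^2)$.

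We first show that $\varepsilon=O(\eta)$. Otherwise $\sigma=o(\varepsilon^2)$ along a subsequence. Center $\mathcal A$ at points where $|\mathcal A|/\|\mathcal A\|_\infty\to1$, divide it by $\varepsilon$, and use the variable $\varepsilon\mathbf x$. In the limit we get a solution of $\nabla^2\mathcal A=\chi(1+iq)|\mathcal A|^2\mathcal A$ whose modulus has a positive maximum. This contradicts $\nabla^2|\mathcal A|^2\geq2\chi|\mathcal A|^4$.

Now write $\mathcal A=\eta\tilde A(\sqrt\chi\,\eta\rho)e^{i\ell\varphi}$. The profiles $\tilde A$ are uniformly bounded, and they satisfy Eq.~\eqref{ode} up to a uniform error $o(1)$. By elliptic estimates, $\tilde Ae^{i\ell\varphi}$ is bounded in $C^{1,1/2}(\mathbb R^2)$.

Consider any sequence of radii at which $|\tilde A|\geq\frac12$. These radii stay away from zero, because $\tilde A(0)=0$. If they are bounded, a subsequence of the profiles converges locally in $C^1$ to a radial solution. If they tend to infinity, a subsequence of the profiles centered at them converges to a flat solution.

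Take a barrier for $(q,\kappa)$ from Lemma 2, form $\tilde V$ from $\tilde A$, and consider the closed set
\[
\Sigma=\{\rho:\ |\tilde A(\rho)|\geq\tfrac12,\ \tilde V(\rho)\geq0\}.
\]
Far enough along the sequence, $\Sigma$ is bounded. Indeed, Eq.~\eqref{far} and regularity give $C^1$ convergence of each profile to its wave train as $\rho\to\infty$, and there $\tilde V<0$ by (B3).

Along a subsequence $\Sigma$ is also nonempty. To see this, take the limit at the first radius where $|\tilde A|=\frac12$. Lemma 1(ii) applies to this limit, so that radius eventually belongs to $\Sigma$.

Finally, take the limit at the radii $\max\Sigma$. It has $R\geq\frac12$ and $V\geq0$ at the base point. By Lemma 1(i), $R>0$ and $V>0$ at every later point. If $R>\frac12$ at such a point, then $\Sigma$ would eventually contain a radius larger than its maximum. Hence $R\leq\frac12$ at all later points, which contradicts Lemma 1(iii). $\square$

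\subsection{Computation of the far-field spectra}

The Eckhaus criterion for the amplitude equation is classical~\cite{Kuramoto,AK}. We derive the form needed for Eq.~\eqref{RD}. Put $\varrho^2=k^2+\eta^2$, and let $k/\varrho\to K$ and $\eta/\varrho\to H$. By Lemma 3, $K\neq0$.

Fix a rational number $\theta$. We look for solutions of the linearization at the wave train in the form
\begin{equation}\label{bloch}
e^{\varrho^2\Lambda t+i\theta kx_1}\sum_j\phi_je^{ij(\omega t-kx_1)},\qquad\sum_j|\phi_j|<\infty,
\end{equation}
with $\Lambda$ in a bounded set. Writing $\phi$ for the series, the equations are
\[
[\varrho^2\Lambda+ij\omega+k^2(\theta-j)^2D-J_\mu]\phi_j=\big((G_U(U_\infty,\mu)-J_\mu)\phi\big)_j .
\]
The operator on the right has norm $O(\eta)$. The matrices on the left are uniformly invertible, except in the critical eigendirection of $J_\mu$ for each of $j=\pm1$. Let $\phi_\pm$ be these two critical coordinates. A Neumann series expresses all other coordinates through $\phi_\pm$, analytically in $\Lambda$. To order $\eta$ the only nonzero ones are
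\[
\phi_0=\eta w_0(\phi_++\phi_-),\qquad\phi_2=\eta w_2\phi_+,\qquad\phi_{-2}=\eta\bar w_2\phi_- .
\]
By Eq.~\eqref{Z}, the critical component of the right side for $j=1$ is $-\gamma\eta^2(2\phi_++\phi_-)+o(\varrho^2)$.

Let $\lambda_\mu$ be the eigenvalue of $J_\mu$ near $i\omega_0$. The matrix $i\omega-J_\mu-\sigma D$ has a null vector tending to $e$. Pairing with the left eigenvector for $\lambda_\mu$ and using Eq.~\eqref{disp} gives
\[
i\omega-\lambda_\mu=\sigma(d+o(1))=-dk^2-\gamma\eta^2+o(\varrho^2).
\]
The case $j=-1$ is the same with conjugate coefficients. Divide the two reduced equations by $\varrho^2$. Their determinant converges, locally uniformly in $\Lambda$, to
\begin{equation}\label{det}
\begin{split}
&[\Lambda+dK^2(\theta^2-2\theta)+\gamma H^2]\\
&\qquad\times[\Lambda+\bar dK^2(\theta^2+2\theta)+\bar\gamma H^2]-|\gamma|^2H^4 .
\end{split}
\end{equation}

If $H=0$, then $\theta=1$ gives the root $\Lambda=dK^2$, which has positive real part. If $H>0$, then $\kappa=K^2/(\chi H^2)$, and $\Lambda=0$ is a simple root at $\theta=0$. Expanding this root gives
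\begin{equation}
\frac{\Lambda}{K^2\operatorname{Re}d}=2i(\alpha-\beta)\theta+(1+\alpha\beta)\Big[\frac{2\kappa(1+\beta^2)}{1+\alpha^2}-1\Big]\theta^2+O(\theta^3).
\end{equation}
The square bracket is positive by Lemma 3 and Eq.~\eqref{crit}. So $\operatorname{Re}\Lambda>0$ for a small rational $\theta\neq0$. In both cases Hurwitz's theorem gives an exact eigenvalue with positive real part far enough along the subsequence. This proves Theorem 2(a), with an unstable mode \eqref{bloch} that is periodic in $x_1$.

\subsection{Nonlinear growth in the far field}

Fix a spiral whose wave train has such a mode. Pass to the frame moving with the wave train, and restrict Eq.~\eqref{RD} to functions of $x_1$ with a period common to the wave train and the mode. Then $U_\infty(-kx_1)$ is an equilibrium of a semilinear parabolic equation on a circle, and it has an unstable eigenvalue. Its strong unstable manifold~\cite{Henry} contains a nonstationary solution $W(x_1,t)$, $t\leq0$, with
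\[
\|W(\cdot,t)-U_\infty(-k\,\cdot)\|_\infty\leq e^{ct},\qquad c>0 .
\]
We choose the time origin so that $W_0=W(\cdot,0)$ is close to this equilibrium and is not itself an equilibrium.

Let $\mathcal P$ be the set of plane waves $U_\infty(\xi-k\,\mathbf n\cdot\mathbf x)$, with $\xi\in\mathbb R$ and $|\mathbf n|=1$. We claim that $W_0$ has positive distance from $\mathcal P$. If $\mathbf n$ is not parallel to the $x_1$ axis, the distance is at least half the diameter of the range of $U_\infty$, because $W_0$ does not depend on $x_2$. The remaining plane waves form two compact translation orbits. One consists of equilibria and so does not contain $W_0$. The other is either the same orbit or is at a positive distance from it. This proves the claim. Choose $0<\epsilon_0<1$ smaller than the distance from $W_0$ to $\mathcal P$, and put $T_0=c^{-1}\ln(2/\epsilon)$.

Take points $\mathbf x_*=(\rho_*,0)$ with $\rho_*\to\infty$ and $\vartheta(\rho_*)\in2\pi\mathbb Z$. Let $0\leq\zeta\leq1$ be a smooth, compactly supported function equal to one near the origin. Add to $U(\cdot,0)$ the perturbation
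\[
\zeta\Big(\frac{\mathbf x-\mathbf x_*}{\sqrt{\rho_*}}\Big)\big[W(x_1-\rho_*,-T_0)-U_\infty(-k(x_1-\rho_*))\big],
\]
whose size is at most $\epsilon/2$. Stop the solution when its distance from the copies of the spiral first equals $\epsilon_0$, or at $T_0$ if that comes first.

The stopped solutions are uniformly bounded, so they depend continuously on their data under locally uniform convergence. As $\rho_*\to\infty$ the data converge in this sense to $U(\cdot,0)$. This gives the assertion about $|\mathbf x|\leq L$.

Suppose that for arbitrarily large $\rho_*$ the distance $\epsilon_0$ is not reached by time $T_0$. Seen from $\mathbf x_*$, the data converge to $W(\cdot,-T_0)$, so the solutions at time $T_0$ converge to a translate of $W_0$. Each of these solutions is within $\epsilon_0$ of a copy of the spiral. By Eq.~\eqref{far}, a subsequence of the copies converges locally to an element of $\mathcal P$ or to another copy. In the second case, translating to infinity along $x_2$ leaves $W_0$ unchanged and produces an element of $\mathcal P$. In either case $W_0$ is within $\epsilon_0$ of $\mathcal P$, a contradiction. This proves Theorem 2(b).

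\section{Conclusions and discussion}

We have shown that at large enough twist a spiral core cannot emit long waves. Under the condition \eqref{crit}, every wave train it can emit is unstable, although the uniform oscillation is Benjamin-Feir stable. For equal diffusion the condition reads $\beta^2\geq17/8$, which holds for $|\beta|\geq1.458$. This is less than $17\%$ above the computed threshold $1.25$--$1.28$~\cite{AK,SMR}. Since $\kappa_*(q)\to\infty$ as $|q|\to\infty$, the condition also holds near every point of the line $1+\alpha\beta=0$, on its stable side. Stable spirals are therefore always lost strictly before that line is reached.

For the plankton model, the range $\nu\geq0.4$ includes equal diffusion and every case in which zooplankton diffuses faster than phytoplankton. It also includes the ratios $0.4$ and $4$, for which Ref.~\cite{Liu} reports breakup and convected far-field modulations, respectively. No Turing mode is present near $f_H$ in this range. Close to onset, the far-field instability thus needs neither Turing modes nor unequal diffusion. It comes from the dependence of the frequency of the predator-prey cycle on its amplitude.

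The results have limits. They apply to every small spiral, but they do not construct one, and the existence theorems cited above cover only small twist. The constant $\delta$ is not explicit, so we do not claim the value $f=0.3$ simulated in Ref.~\cite{Liu}. Theorem 2 concerns the unbounded plane and does not distinguish convective from absolute instability. It follows the solution only until it has left a neighborhood of the spiral. That the later far-field motion is chaotic, and that the core survives for all time, remain numerical observations.

\end{document}
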